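\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bbP{\mathbb{P}}
\def\bbQ{\mathbb{Q}}
\def\bbT{\mathbb{T}}
\def\bbZ{\mathbb{Z}}
\def\bfb{\mathbf{b}}
\def\bfc{\mathbf{c}}
\def\bfe{\mathbf{e}}
\def\bfg{\mathbf{g}}
\def\bfp{\mathbf{p}}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\bfw{\mathbf{w}}
\def\bfx{\mathbf{x}}
\def\bfy{\mathbf{y}}
\def\bfz{\mathbf{z}}
\def\bfX{\mathbf{X}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\Qsf{\bbQ_{\mathrm{sf}}}
\def\Trop{\mathrm{Trop}}

\begin{document}

\title[Synchronicity from the Laurent phenomenon]
{Synchronicity in cluster patterns\\ from the Laurent phenomenon}
\author{Claude}
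\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakanishi's synchronicity theorem says that the $x$-variables, the $C$-matrices, the $G$-matrices and, for sufficiently general coefficients, the $y$-variables of a cluster pattern all have the same periods. Its proof rests on two deep theorems, sign-coherence and Laurent positivity. We give a short proof whose only input is the Laurent phenomenon. Positivity is not used. Sign-coherence is proved on the way, by expanding an initial cluster variable in two adjacent clusters and setting the principal coefficients to zero. The same proof works for generalized cluster algebras.
\end{abstract}

\maketitle

\section{Introduction: Synchronicity and its inputs}

Let $B=(b_{ij})_{i,j=1}^n$ be a skew-symmetrizable integer matrix, and write $[a]_+=\max(a,0)$. Mutation in a direction $k$ changes $B$, and it acts on two tuples of independent variables $\bfx$ and $\bfy$ by
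\begin{align}
x'_k&=x_k^{-1}\Bigl(\prod_j x_j^{[b_{jk}]_+}+\prod_j x_j^{[-b_{jk}]_+}\Bigr),
& x'_i&=x_i \quad (i\neq k),\\
y'_i&=y_i\,y_k^{[b_{ki}]_+}(1+y_k)^{-b_{ki}}\quad (i\neq k),
& y'_k&=y_k^{-1}.
\end{align}
Suppose that one sequence of mutations carries $\bfx$ to $\tilde\bfx$ and $\bfy$ to $\tilde\bfy$. The synchronicity problem, which goes back to \cite{FG09}, asks whether
\begin{equation}\label{eq:xy}
\tilde\bfx=\bfx\quad\Longleftrightarrow\quad\tilde\bfy=\bfy.
\end{equation}

Cao and Li \cite{CL20} proved the implication from left to right. Nakanishi \cite[Theorems 5.2 and 5.5]{Nak21} obtained \eqref{eq:xy} from a stronger statement, the \emph{$xy/GC$ synchronicity}. It allows any coefficients and any permutation of the indices, and it identifies the periods with those of the $C$- and $G$-matrices.

His proof builds on \cite{NZ12,CHL20} and takes two theorems as inputs: the sign-coherence of $C$-matrices and the Laurent positivity. The later account \cite{Nak23} does the same. Both inputs were proved in general by Gross, Hacking, Keel and Kontsevich \cite{GHKK18} with scattering diagrams. For skew-symmetric matrices, sign-coherence had been proved by categorification \cite{DWZ10,Pla11,Nag13}, and Li and Pan \cite{LP22} give another approach through a recursive construction of polytopes. In \cite[Section 4]{Nak21}, Nakanishi expresses the hope for elementary proofs within the framework of \cite{FZ07}.

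In this note we prove the $xy/GC$ synchronicity in full, and \emph{the only result we quote is the Laurent phenomenon}. The argument has two steps.

The first step proves sign-coherence. Work with principal coefficients $\bfu$, and suppose that sign-coherence holds along a path until the $k$th $c$-vector at some vertex has entries of both signs. Then the $k$th exchange binomial there vanishes at $\bfu=0$. By the Laurent phenomenon, at $\bfu=0$ no initial variable can have the $k$th variable of that cluster in its denominator. But the exponents in question are positive multiples of the entries of the $c$-vector, and one of these is negative.

The second step replaces positivity by a comparison of degrees, which needs only that mutations are subtraction-free.

The theorems proved here are known, and the contribution is the proof. We have not found its key point, Lemma \ref{lem:key}, in the literature. The other ingredients have the following sources.
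\begin{itemize}
\item The degeneration $\bfu=0$ is central in \cite{GHKK18}, and the comparison of expansions in adjacent clusters is the basic device of \cite{BFZ05}.
\item The induction from sign-coherence to duality is due to Nakanishi and Zelevinsky \cite{NZ12}. We feed duality back into the same induction.
\item We were led to Lemma \ref{lem:key} by Cao's result \cite{Cao23} that a vanishing $F$-invariant forces sign-coherence of $g$-vectors. That theory uses \cite{GHKK18}.
\item Lemma \ref{lem:deg} is a standard fact about Newton polytopes. Cao \cite[Lemma 2.3 and Theorem 2.5]{Cao26} uses it in place of positivity to distinguish cluster monomials, and our second step is an argument of the same kind.
\end{itemize}

Part \ref{part:CA} treats ordinary cluster patterns. Sections \ref{sec:cluster} and \ref{sec:sep} fix notation and reprove the few elementary facts we need. Section \ref{sec:fund} contains the two steps above, and Section \ref{sec:sync} deduces the theorem. Part \ref{part:GCA} covers generalized cluster algebras.

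\part{Ordinary cluster algebras}\label{part:CA}

\section{Cluster patterns}\label{sec:cluster}

We use the conventions of \cite{FZ07,Nak21}. Vectors are columns, $\bfe_1,\dots,\bfe_n$ is the standard basis, $[\,\cdot\,]_+$ acts entrywise, and $\bfx^{\bfp}=\prod_i x_i^{p_i}$. We write $\Qsf(\bfu)$ for the semifield of subtraction-free rational functions in $\bfu$. We write $\Trop(\bfu)$ for the semifield of Laurent monomials in $\bfu$, whose sum $\oplus$ takes the minimum of each exponent.

A \emph{seed} with coefficients in a semifield $\bbP$ is a triple $(\bfx,\bfy,B)$. Here $x_1,\dots,x_n$ are algebraically independent over the group ring $\bbZ\bbP$, the $y_1,\dots,y_n$ lie in $\bbP$, and $B$ is a skew-symmetrizable integer matrix with columns $\bfb_1,\dots,\bfb_n$. Its \emph{mutation} in direction $k$ keeps $x_i$ for $i\ne k$, inverts $y_k$, negates the $k$th row and column of $B$, and sets
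\begin{align}
x'_k&=x_k^{-1}\,\bfx^{[-\bfb_k]_+}\,\frac{1+\hat y_k}{1\oplus y_k},
&&\hat y_k=y_k\bfx^{\bfb_k},\label{eq:xmut}\\
y'_j&=y_j\,y_k^{[b_{kj}]_+}(1\oplus y_k)^{-b_{kj}}
&&(j\neq k),\label{eq:ymut}\\
b'_{ij}&=b_{ij}+b_{ik}[b_{kj}]_+ +[-b_{ik}]_+b_{kj}
&&(i,j\neq k).\label{eq:bmut}
\end{align}

Let $\bbT_n$ be the $n$-regular tree, with the edges at each vertex labeled $1,\dots,n$. A \emph{cluster pattern} assigns a seed $(\bfx_t,\bfy_t,B_t)$ to each $t\in\bbT_n$, so that an edge labeled $k$ is a mutation in direction $k$. We fix such a pattern. We also fix $D=\mathrm{diag}(d_1,\dots,d_n)$, with positive integers $d_i$, such that every $DB_t$ is skew-symmetric.

For $\sigma\in S_n$, let $P_\sigma=(\delta_{i,\sigma^{-1}(j)})$. The permutation acts on tuples by $(\sigma\bfx)_i=x_{\sigma^{-1}(i)}$, and on exchange matrices by $\sigma B=P_\sigma^TBP_\sigma$. On the $C$- and $G$-matrices defined below it acts by $\sigma C=CP_\sigma$ and $\sigma G=GP_\sigma$.

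Here is our one input.

\begin{thm}[{Laurent phenomenon, \cite[Theorem 3.1]{FZ02}}]\label{thm:laurent}
In any cluster pattern, $x_{i;t}\in\bbZ\bbP[\bfx_s^{\pm1}]$ for all $s,t\in\bbT_n$ and all $i$.
\end{thm}

\section{Principal coefficients and separation formulas}\label{sec:sep}

Choose an \emph{initial point} $t_0$. The integer matrices $C_t=(c^t_{ij})$ and $G_t$, with columns $\bfc_{j;t}$ and $\bfg_{j;t}$, are defined recursively from $C_{t_0}=G_{t_0}=I$. Along an edge from $t$ to $t'$ labeled $k$, and for $j\neq k$,
\begin{align}
\bfc_{k;t'}&=-\bfc_{k;t},
&\bfc_{j;t'}&=\bfc_{j;t}+[b^t_{kj}]_+\bfc_{k;t}+b^t_{kj}[-\bfc_{k;t}]_+,\label{eq:cmut}\\
\bfg_{j;t'}&=\bfg_{j;t},
&\bfg_{k;t'}&=-\bfg_{k;t}+G_t[-\bfb_{k;t}]_+-B_{t_0}[-\bfc_{k;t}]_+.\label{eq:gmut}
\end{align}

The pattern with \emph{principal coefficients at $t_0$} has the same matrices $B_t$, the semifield $\Trop(\bfu)$ with $\bfu=(u_1,\dots,u_n)$, and the $y$-variables $\bfu$ at $t_0$. In $\Trop(\bfu)$ the rule \eqref{eq:ymut} becomes \eqref{eq:cmut}, so its $y$-variables at $t$ are $\bfu^{\bfc_{j;t}}$. We denote its $x$-variables by $X_{i;t}$ and put $\bfX=\bfX_{t_0}=(X_1,\dots,X_n)$. The rule \eqref{eq:xmut} reads
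\begin{equation}\label{eq:exch}
X_{k;t}X_{k;t'}=N:=M_++M_-,\qquad
M_\pm=\bfu^{[\pm\bfc_{k;t}]_+}\bfX_t^{[\pm\bfb_{k;t}]_+}.
\end{equation}
This relation is subtraction-free in both directions. Hence the semifield $\calS=\Qsf(\bfX_s,\bfu)$ does not depend on $s\in\bbT_n$.

A \emph{degree} is a map $\nu:\calS\to\bbZ$ with $\nu(fg)=\nu(f)+\nu(g)$ and $\nu(f+g)=\max(\nu(f),\nu(g))$.

\begin{lem}\label{lem:deg}
Let $s\in\bbT_n$. Any assignment of integer weights to $\bfX_s$ and $\bfu$ extends to a unique degree $\nu$. If $f\in\calS$ is a Laurent polynomial in $\bfX_s$ and $\bfu$, then $\nu(f)$ is the largest weight of a monomial occurring in $f$.
\end{lem}

\begin{proof}
For a nonzero Laurent polynomial $f$, let $\nu(f)$ be the largest weight of its monomials. This is additive on products, so it extends to nonzero rational functions. No cancellation occurs in a sum of polynomials with positive coefficients, so $\nu(f+g)=\max(\nu(f),\nu(g))$ on $\calS$. Uniqueness holds because $\bfX_s$ and $\bfu$ generate $\calS$.
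\end{proof}

\begin{lem}[{cf.\ \cite[Proposition 11.2]{FZ03}}]\label{lem:poly}
For all $s,t,i$, we have $X_{i;t}\in\calL_s:=\bbZ[\bfu][\bfX_s^{\pm1}]$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:laurent}, $X_{i;t}$ is a Laurent polynomial in $\bfX_s$ and $\bfu$. Give weight $-1$ to $u_j$, and weight $0$ to $\bfX_s$ and the other $u$'s. In \eqref{eq:exch}, at least one of $M_\pm$ is free of $u_j$. So $\nu(X_{i;t})=0$ for all $i$ and $t$, by induction on the distance from $s$. By Lemma \ref{lem:deg}, no negative power of $u_j$ occurs.
\end{proof}

Return to the given pattern, and write $\bfx=\bfx_{t_0}$, $\bfy=\bfy_{t_0}$. Let $\xi_{i;t}\in\bbZ\bbP[\bfx^{\pm1}]$ be the value of $X_{i;t}\in\calL_{t_0}$ at $\bfX=\bfx$, $\bfu=\bfy$. Let $\alpha_{i;t}\in\bbP$ be the image of $X_{i;t}$ under the semifield homomorphism $\calS\to\bbP$ with $X_j\mapsto1$, $u_j\mapsto y_j$. Thus $\alpha_{i;t}$ is the $F$-polynomial evaluated in $\bbP$.

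\begin{prop}[{Separation formulas, \cite[Theorem 3.7 and Proposition 3.13]{FZ07}}]\label{prop:sep}
We have
\[
x_{i;t}=\xi_{i;t}/\alpha_{i;t},\qquad
y_{j;t}=\bfy^{\bfc_{j;t}}\boldsymbol\alpha_t^{\bfb_{j;t}}.
\]
\end{prop}

\begin{proof}
Both hold at $t_0$. Assume them at $t$, and cross an edge labeled $k$. Put $m_\pm=\bfy^{[\pm\bfc_{k;t}]_+}\boldsymbol\alpha_t^{[\pm\bfb_{k;t}]_+}$. Then $y_{k;t}=m_+/m_-$ and $\hat y_{k;t}=\bfy^{\bfc_{k;t}}\boldsymbol\xi_t^{\bfb_{k;t}}$, so the two evaluations of \eqref{eq:exch} are
\begin{equation}\label{eq:eval}
\alpha_{k;t}\alpha_{k;t'}=m_-(1\oplus y_{k;t}),\qquad
\xi_{k;t}\xi_{k;t'}=m_-\,\bfx_t^{[-\bfb_{k;t}]_+}(1+\hat y_{k;t}).
\end{equation}
Their quotient, compared with \eqref{eq:xmut}, gives the first formula at $t'$. The second is clear for $j=k$. For $j\ne k$, \eqref{eq:ymut} gives
\[
y_{j;t'}=y_{j;t}\,(m_+/m_-)^{[b^t_{kj}]_+}\,m_-^{b^t_{kj}}\,(\alpha_{k;t}\alpha_{k;t'})^{-b^t_{kj}},
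\]
which equals $\bfy^{\bfc_{j;t'}}\boldsymbol\alpha_{t'}^{\bfb_{j;t'}}$ by \eqref{eq:cmut} and \eqref{eq:bmut}.
\end{proof}

\section{Two fundamental results}\label{sec:fund}

\subsection{Sign-coherence}

Let $\calO$ be the ring of fractions $p/q$ with $p,q\in\bbZ[\bfX,\bfu]$ and $q|_{\bfu=0}\neq0$. Let $\pi:\calO\to\bbQ(\bfX)$ be the specialization $\bfu=0$. Every $X_{i;t}$ lies in $\calL_{t_0}\subset\calO$. For $f\in\calL_s$, let $[f]_s$ be the sum of the terms free of $\bfu$ in the expansion of $f$ in $\bfX_s$ and $\bfu$.

\begin{defn}
A vertex $t\in\bbT_n$ is \emph{good} if
\begin{gather}
C_t^TDG_t=D,\label{eq:dual}\\
G_tB_t=B_{t_0}C_t,\label{eq:GB}\\
\pi(X_{i;t})=\bfX^{\bfg_{i;t}}\quad(i=1,\dots,n).\label{eq:lead}
\end{gather}
\end{defn}

Taking determinants in \eqref{eq:dual} shows that $C_t,G_t\in GL_n(\bbZ)$ at a good vertex.

\begin{lem}\label{lem:free}
Let $s$ be good. If $f\in\calL_s$ and $\pi(f)=\bfX^{\bfg}$, then $[f]_s=\bfX_s^{G_s^{-1}\bfg}$.
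\end{lem}

\begin{proof}
By \eqref{eq:lead}, the $X_{i;s}$ are units of $\calO$, so $\calL_s\subset\calO$. The map $\pi$ kills $f-[f]_s$ and sends $\bfX_s^{\bfp}$ to $\bfX^{G_s\bfp}$. Finally, $\bfp\mapsto G_s\bfp$ is a bijection of $\bbZ^n$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
If $t$ is good, then each column of $C_t$ is nonzero, and its entries are all nonnegative or all nonpositive.
\end{lem}

\begin{proof}
The columns are nonzero because $C_t$ is invertible. Suppose that $\bfc_{k;t}$ has a positive entry and also a negative entry $c^t_{ik}$. Let $t'$ be the neighbor of $t$ in direction $k$, and put
\[
\calR=\bbZ[\bfu][X_{j;t}^{\pm1}: j\neq k].
\]
Both $M_+$ and $M_-$ in \eqref{eq:exch} contain some $u_j$. Hence $N$ lies in the ideal $(u_1,\dots,u_n)$ of $\calR$.

By Lemma \ref{lem:poly}, the \emph{initial} variable $X_i$ has expansions
\[
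X_i=\sum_{h\in\bbZ}p_hX_{k;t}^{h}=\sum_{h\in\bbZ}q_hX_{k;t'}^{h}
\qquad(p_h,q_h\in\calR).
\]
Substituting $X_{k;t'}=N/X_{k;t}$ gives $p_{-h}=q_hN^h$. So $p_{-h}\in(u_1,\dots,u_n)$ for every $h>0$. In other words, $[X_i]_t$ contains no negative power of $X_{k;t}$.

On the other hand, $[X_i]_t=\bfX_t^{G_t^{-1}\bfe_i}$ by Lemma \ref{lem:free}, and $G_t^{-1}=D^{-1}C_t^TD$ by \eqref{eq:dual}. The exponent of $X_{k;t}$ in this monomial is $d_ic^t_{ik}/d_k<0$, a contradiction.
\end{proof}

\begin{thm}[Sign-coherence and duality]\label{thm:good}
Every vertex is good. In particular, the conclusion of Lemma \ref{lem:key} holds for every $C$-matrix.
\end{thm}

\begin{proof}
The vertex $t_0$ is good. Let $t$ be good, and let $t'$ be the next vertex along an edge labeled $k$. By Lemma \ref{lem:key}, the column $\bfc_{k;t}$ has a sign $\varepsilon=\pm1$. Let $E$ and $E^*$ agree with the identity matrix except for the entries
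\[
E_{kk}=E^*_{kk}=-1,\qquad
E_{jk}=[-\varepsilon b^t_{jk}]_+,\qquad
E^*_{kj}=[\varepsilon b^t_{kj}]_+\qquad(j\neq k).
\]
Then $E^2=I$, and $(E^*)^TD=DE$ because $DB_t$ is skew-symmetric. Using $[a]_+-[-a]_+=a$, the rules \eqref{eq:bmut}, \eqref{eq:cmut} and \eqref{eq:gmut} become
\[
B_{t'}=EB_tE^*,\qquad C_{t'}=C_tE^*,\qquad G_{t'}=G_tE.
\]
For the last equality in the case $\varepsilon=-1$, note that $-B_{t_0}[-\bfc_{k;t}]_+=B_{t_0}\bfc_{k;t}=G_t\bfb_{k;t}$ by \eqref{eq:GB}. It follows that
\[
C_{t'}^TDG_{t'}=(E^*)^TDE=D,\qquad
G_{t'}B_{t'}=G_tB_tE^*=B_{t_0}C_{t'}.
\]
Finally, exactly one term of $N$ is free of $\bfu$, namely $\bfX_t^{[-\varepsilon\bfb_{k;t}]_+}$. Hence
\[
\pi(X_{k;t'})=\pi(N)/\pi(X_{k;t})=\bfX^{G_tE\bfe_k}=\bfX^{\bfg_{k;t'}},
\]
and $t'$ is good.
\end{proof}

\subsection{Detropicalization}

By Theorem \ref{thm:good} and Lemmas \ref{lem:poly} and \ref{lem:free}, for all $s,t,i$,
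\begin{equation}\label{eq:free}
[X_{i;t}]_s=\bfX_s^{G_s^{-1}\bfg_{i;t}}.
\end{equation}
This monomial therefore occurs in the expansion of $X_{i;t}$ at $s$. By Lemma \ref{lem:deg},
\begin{equation}\label{eq:ineq}
\nu(X_{i;t})\ \geq\ \nu\bigl(\bfX_s^{G_s^{-1}\bfg_{i;t}}\bigr)
\quad\text{for every degree $\nu$.}
\end{equation}
This inequality takes the place of Laurent positivity. It gives the following statement, which was obtained from scattering diagrams in \cite[Part II]{Nak23}.

\begin{prop}[Detropicalization]\label{prop:detrop}
For any $s,t\in\bbT_n$ and any $i,j$, the following are equivalent:
\[
\text{\rm(i)}\ \ \bfg_{i;t}=\bfg_{j;s},\qquad
\text{\rm(ii)}\ \ X_{i;t}=X_{j;s},\qquad
\text{\rm(iii)}\ \ x_{i;t}=x_{j;s}.
\]
\end{prop}

\begin{proof}
((i) $\Longrightarrow$ (ii)).
Let $\nu$ be the degree with weight $0$ on $\bfX_s$ and weight $1$ on $u_1,\dots,u_n$. Since $G_t^{-1}\bfg_{j;s}=\bfe_i$, the inequality \eqref{eq:ineq} with $s$ and $t$ interchanged gives
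\[
0=\nu(X_{j;s})\geq\nu(X_{i;t}).
\]
By Lemma \ref{lem:deg}, the expansion of $X_{i;t}$ in $\calL_s$ is free of $\bfu$. So $X_{i;t}=[X_{i;t}]_s=X_{j;s}$ by \eqref{eq:free}.

((ii) $\Longrightarrow$ (iii)).
This follows from Proposition \ref{prop:sep}.

((iii) $\Longrightarrow$ (i)).
Consider the ring homomorphism $\bbZ\bbP[\bfx^{\pm1}]\to\bbZ[\bfX^{\pm1}]$ that sends every element of $\bbP$ to $1$ and $\bfx$ to $\bfX$. By Proposition \ref{prop:sep}, it turns (iii) into $X_{i;t}|_{\bfu=1}=X_{j;s}|_{\bfu=1}$.

For $\bfw\in\bbZ^n$, let $\nu$ be the degree with weights $\bfw$ on $\bfX_s$ and $0$ on $\bfu$. The map $f\mapsto\nu(f|_{\bfu=1})$ is a degree that agrees with $\nu$ on $\bfX$ and $\bfu$, so it equals $\nu$. Together with \eqref{eq:ineq}, this gives
\[
\bfw\cdot\bfe_j=\nu(X_{j;s})=\nu(X_{i;t})\geq\bfw\cdot G_s^{-1}\bfg_{i;t}.
\]
Since $\bfw$ is arbitrary, $G_s^{-1}\bfg_{i;t}=\bfe_j$, which is (i).
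\end{proof}

\section{The synchronicity theorem}\label{sec:sync}

Following \cite{Nak21}, we say that a cluster pattern \emph{covers} the pattern with principal coefficients at $t'_0$ if $y_{i;t'_0}\mapsto u_i$ extends to a semifield homomorphism $\varphi$ from the subsemifield generated by $\bfy_{t'_0}$ to $\Trop(\bfu)$.

\begin{thm}[{$xy/GC$ synchronicity, \cite[Theorems 5.2 and 5.5]{Nak21}}]\label{thm:main}
Consider a cluster pattern with coefficients in any semifield, and its $C$- and $G$-matrices for any initial point $t_0$. For $t_1,t_2\in\bbT_n$ and $\sigma\in S_n$, the following are equivalent:
\[
\text{\rm(a)}\ \ G_{t_1}=\sigma G_{t_2},\qquad
\text{\rm(b)}\ \ C_{t_1}=\sigma C_{t_2},\qquad
\text{\rm(c)}\ \ \bfx_{t_1}=\sigma\bfx_{t_2}.
\]
They imply $d_{\sigma(i)}=d_i$ for all $i$, $B_{t_1}=\sigma B_{t_2}$, and
\[
\text{\rm(d)}\ \ \bfy_{t_1}=\sigma\bfy_{t_2}.
\]
If the pattern covers the one with principal coefficients at some $t'_0$, then {\rm(d)} implies {\rm(a)--(c)}.
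\end{thm}

\begin{proof}
((a) $\Longleftrightarrow$ (c)).
Apply Proposition \ref{prop:detrop} to each column.

((a) $\Longleftrightarrow$ (b)).
We use the integrality argument of \cite[Proposition 4.4]{Nak21}. The integer matrices $U=G_{t_2}^{-1}G_{t_1}$ and $V=C_{t_2}^{-1}C_{t_1}$ satisfy $V^TDU=D$ by \eqref{eq:dual}. If one of them is $P_\sigma$, then the other is $D^{-1}P_\sigma D$. The nonzero entries $d_{\sigma(i)}/d_i$ of this matrix are then positive integers with product $1$. So they all equal $1$, and $U=V=P_\sigma$.

((a) $\Longrightarrow$ (d)).
By \eqref{eq:GB} we have $B_t=G_t^{-1}B_{t_0}C_t$, so (a) and (b) give $B_{t_1}=\sigma B_{t_2}$. By Proposition \ref{prop:detrop} we have $\bfX_{t_1}=\sigma\bfX_{t_2}$, and hence $\boldsymbol\alpha_{t_1}=\sigma\boldsymbol\alpha_{t_2}$. Now (d) follows from Proposition \ref{prop:sep}.

((d) $\Longrightarrow$ (c), for a covering pattern).
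The homomorphism $\varphi$ commutes with \eqref{eq:ymut}, so it sends $\bfy_t$ to the $y$-variables with principal coefficients at $t'_0$. Thus (d) gives (b) for the initial point $t'_0$. We have shown that this implies (c), a condition that does not involve the initial point.
\end{proof}

\begin{cor}
The equivalence \eqref{eq:xy} holds.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $\sigma=\mathrm{id}$ to the semifields $\{1\}$ and $\Qsf(\bfy)$. The second pattern covers a principal one. So both sides of \eqref{eq:xy} are equivalent to (a), which depends only on the exchange matrices.
\end{proof}

\part{Generalized cluster algebras}\label{part:GCA}

\section{Generalized cluster patterns}

We use the formulation in \cite[Section 7]{Nak21} of the generalized cluster algebras of Chekhov and Shapiro \cite{CS14}. Fix positive integers $r_1,\dots,r_n$. A seed now also contains elements $z_{k,a}\in\bbP$ for $0<a<r_k$, and we put
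\[
Z_k(\eta)=\sum_{a=0}^{r_k}z_{k,a}\eta^a,\qquad z_{k,0}=z_{k,r_k}=1.
\]
Mutation in direction $k$ replaces $z_{k,a}$ by $z_{k,r_k-a}$ and keeps the other $z$-variables. In \eqref{eq:xmut}--\eqref{eq:bmut}, \eqref{eq:cmut} and \eqref{eq:gmut}, every $[\,\cdot\,]_+$ is replaced by $r_k[\,\cdot\,]_+$. The factor $1+\hat y_k$ is replaced by $Z_k(\hat y_k)$, and $1\oplus y_k$ by the value $Z_k|_{\bbP}(y_k)$ computed in $\bbP$. Theorem \ref{thm:laurent} holds verbatim for these patterns \cite[Theorem 2.5]{CS14}, and it is again our only input.

The pattern with principal coefficients has the semifield $\Trop(\bfu,\bfv)$, where the initial $z$-variables are independent variables $\bfv=(v_{k,a})$. Write $\bfv_t$ for its $z$-variables at $t$. With $M_\pm$ as in \eqref{eq:exch}, its exchange relation is
\begin{equation}\label{eq:gexch}
X_{k;t}X_{k;t'}=N:=\sum_{a=0}^{r_k}v_{k,a;t}\,M_+^{a}M_-^{r_k-a}.
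\end{equation}

\section{Synchronicity in the generalized case}

The following theorem is \cite[Theorems 9.1 and 9.3]{Nak21}. There the first part assumes Laurent positivity for generalized cluster algebras, which was later proved by Burcroff, Lee and Mou \cite{BLM25}. We do not need it.

\begin{thm}
Theorem \ref{thm:main} holds for generalized cluster patterns. Here covering means that $\varphi$ is defined on the subsemifield generated by $\bfy_{t'_0}$ and $\bfz_{t'_0}$, with $y_{i;t'_0}\mapsto u_i$ and $z_{k,a;t'_0}\mapsto1$. Moreover, {\rm(a)--(c)} imply that $\sigma$ fixes every $k$ with $r_k\geq2$, and that $\bfz_{t_1}=\bfz_{t_2}$.
\end{thm}

\begin{proof}
\emph{Step 1.} We repeat Part \ref{part:CA} with the following changes.
\begin{itemize}
\item Adjoin $\bfv$ to $\calS$ and $\calO$, and $\bfv^{\pm1}$ to $\calL_s$ and $\calR$. Give $\bfv$ weight $0$ in all degrees, let $\pi$ fix $\bfv$, and set $\bfv=1$ whenever $\bfu$ is set to $1$.
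\item In Proposition \ref{prop:sep}, also substitute $\bfz_{t_0}$ for $\bfv$. This sends $\bfv_t$ to $\bfz_t$. Then \eqref{eq:eval} holds with the replacements made in the mutation rules, and with $m_-^{r_k}$ in place of $m_-$.
\item Multiply the off-diagonal entries of $E$ and $E^*$ by $r_k$.
\end{itemize}
The remaining arguments use only three facts about the terms of $N$, and these are visible in \eqref{eq:gexch}. For each $j$, some term is free of $u_j$. If $\bfc_{k;t}$ has entries of both signs, no term is free of $\bfu$. If $\bfc_{k;t}$ has a sign $\varepsilon$, exactly one term is free of $\bfu$, namely $\bfX_t^{r_k[-\varepsilon\bfb_{k;t}]_+}$. This proves the first assertion.

\emph{Step 2.} For the last assertion we compare exchange polynomials, as in \cite{GSV08}. Assume (a), fix $k$, and put $l=\sigma^{-1}(k)$. By Step 1, the data $\bfX$, $B$, $C$ at $t_1$ and $t_2$ agree up to $\sigma$. So the relations \eqref{eq:gexch} for $(k,t_1)$ and $(l,t_2)$ involve the same $M_\pm$. Their right-hand sides $N_1$ and $N_2$ lie in
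\[
\calR=\bbZ[\bfu,\bfv^{\pm1}][X_{j;t_1}^{\pm1}:j\ne k].
\]
The two new variables are $N_1/X_{k;t_1}$ and $N_2/X_{k;t_1}$. By Lemma \ref{lem:poly}, each is a Laurent polynomial over $\calR$ in the other. Hence $N_1/N_2$ is a unit of $\calR$, that is, a Laurent monomial free of $\bfu$, up to sign.

Since $\bfc_{k;t_1}\neq0$, the terms of $N_1$ have distinct exponents in $\bfu$, and so do those of $N_2$. Counting terms gives $r_k=r_l$, and comparing the terms with $a=0$ gives $N_1=N_2$. Therefore $v_{k,a;t_1}=v_{l,a;t_2}$ for all $a$. Mutations do not change the first index of a $v$-variable, so $l=k$ whenever $r_k\geq2$. It follows that $\bfv_{t_1}=\bfv_{t_2}$, and substituting $\bfz_{t_0}$ for $\bfv$ gives $\bfz_{t_1}=\bfz_{t_2}$.
\end{proof}

\end{document}
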